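\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem*{unnumberedcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NRS}{N^{\mathrm{RS}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[Nerves of cones: a short proof]{Nerves of cones of strong Steiner $\omega$-categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
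Gagna, Ozornova and Rovelli proved that the complicial nerve of either cone on a strong Steiner $\omega$-category is a complicial inner anodyne extension of the corresponding cone on its nerve. We give a short proof, by splitting each simplex into two summands and comparing where they are degenerate. The proof uses only a self-dual property of chain complexes, so the result for one cone follows formally from the result for the other.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A strict $\omega$-category $\cD$ can be studied among weak ones through its Roberts--Street nerve $\NRS\cD$. This is a simplicial set, built from the orientals $\cO[m]$ of Street \cite{Str87}, in which the simplices that represent identities are marked. Verity \cite{Ver08} equipped simplicial sets with marking with a model structure for weak $\omega$-categories.

Both settings have a join, and hence two cones. The nerve does not preserve them on the nose. For instance, the cone on an arrow is the oriental $\cO[2]$, whose nerve contains the composite of two generating arrows, while the cone on the nerve of an arrow is just $\Delta[2]$. Gagna, Ozornova and Rovelli \cite{GOR23} showed that, when $\cD$ is free and loop-free in the sense of Steiner, everything that is missing can be added by filling inner horns. The purpose of this paper is to give a short proof of their theorem.

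\begin{unnumberedtheorem}[Theorem~\ref{main}]
For every strong Steiner $\omega$-category $\cD$, the canonical inclusions
\[
\NRS\cD\star\Delta[0]\hookrightarrow\NRS(\cD\star[0])
\quad\text{and}\quad
\Delta[0]\star\NRS\cD\hookrightarrow\NRS([0]\star\cD)
\]
are complicial inner anodyne extensions.
\end{unnumberedtheorem}

In particular, they are acyclic cofibrations in Verity's model structure and in all its left Bousfield localizations. Iterating gives the following, which was proved independently by Maehara \cite{Mae23}.

\begin{unnumberedcorollary}[Corollary~\ref{orientals}]
For $n\ge0$, the canonical inclusion $\Delta[n]\hookrightarrow\NRS\cO[n]$ is a complicial inner anodyne extension.
\end{unnumberedcorollary}

The argument goes as follows. A simplex $x$ of the nerve of the cone is a chain map. If $x$ is missing from the cone on the nerve, we write it as a sum $\beta x+\delta x$ of a conical simplex and a defect. Let $p-1$ be the last position before the cone point at which the defect is not degenerate. Then $x$ is the $p$-th face of
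\[
wx=s_{p-1}\beta x+s_p\delta x .
\]
The missing non-degenerate simplices fall into pairs $\{x,wx\}$, and each pair is added by filling one $p$-horn.

Much is owed to earlier work. For orientals, the rank of a simplex and the construction $\beta$ are due to Steiner \cite[\S4]{Ste12}. The pairing itself, the words \emph{suspect} and \emph{witness}, and the order in which the pairs are added come from \cite{GOR23}; see Remark~\ref{comparison}. Sums of the form $s_{p-1}z+s_py$ occur in \cite[Proposition~3.8]{Ste12}, and Maehara \cite[\S1.2]{Mae23}, following \cite{Ste07}, uses them to witness a decomposition $x=y+z$. His proof is shorter than that of \cite{GOR23}, but it covers only orientals, and relies on Steiner's description of their morphisms as linear combinations of simplicial operators. Pairing arguments in general are axiomatized by Moss \cite{Mos20}. Cones and joins of weak $\omega$-categories have since been studied by Loubaton \cite{Lou24} and Gepner--Heine \cite{GH26}, at the level of homotopy theories rather than anodyne extensions; we do not use that work.

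What is new here is the proof that the pairing works. In \cite[\S\S3--4]{GOR23} this takes three families of auxiliary simplices, a calculus of iterated wedges, several arguments imported from \cite{Ste12}, and a parallel list of statements for the second cone. Three observations replace all of this.
\begin{itemize}[leftmargin=*]
\item A simplex is degenerate at a given position exactly when both of its summands are. The pairing is then controlled by one fact about simplicial sets, Lemma~\ref{degrule}.
\item The defect is non-negative on every face that contains the vertex $p$. This shows directly that $wx$ is a simplex of the nerve.
\item Loop-freeness is needed only to exclude positive cycles. Unlike the strong Steiner condition, this property is preserved by duality, so the second cone needs no separate treatment.
\end{itemize}
The only results we quote are the standard ones that translate the statement into chain complexes (Theorem~\ref{dictionary}). No result of \cite{GOR23} is assumed.

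\section{Complicial sets and algebraic models}

This section fixes notation and translates the theorem into the language of chain complexes.

\subsection{Simplicial sets with marking}

An $m$-simplex $u$ of a simplicial set is \emph{degenerate at $i$}, for $0\le i<m$, if it lies in the image of $s_i$. In that case $d_iu=d_{i+1}u$ and $u=s_id_iu$.

\begin{lem}\label{degrule}
The simplex $s_ju$ is degenerate at $j$. It is degenerate at $i<j$ if and only if $u$ is degenerate at $i$, and it is degenerate at $i>j$ if and only if $u$ is degenerate at $i-1$.
\end{lem}

\begin{proof}
For $i<j$, if $u=s_iv$ then $s_ju=s_is_{j-1}v$, and if $s_ju=s_iv$ then $u=d_{j+1}s_iv=s_id_jv$. For $i>j$, if $u=s_{i-1}v$ then $s_ju=s_is_jv$, and if $s_ju=s_iv$ then $u=d_js_iv=s_{i-1}d_jv$.
\end{proof}

A \emph{marking} on a simplicial set is a set of simplices of positive dimension that includes the degenerate ones. A simplicial subset is \emph{regular} if it carries the induced marking. In the \emph{join} $K\star L$, an $m$-simplex is a pair $(u,v)\in K_k\times L_l$ with $k+1+l=m$ and $k,l\ge-1$, where $K_{-1}$ and $L_{-1}$ are singletons. It is marked if $u$ or $v$ is.

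For $0<k<m$, let $\Delta^k[m]$ be the $m$-simplex whose marked non-degenerate faces are those containing $k-1$, $k$ and $k+1$. Let $\Lambda^k[m]$ be its regular $k$-horn. Marking also the faces $d_{k-1}$ and $d_{k+1}$ gives $\Delta^k[m]'$, and then marking $d_k$ gives $\Delta^k[m]''$.

\begin{defn}
A \emph{complicial inner anodyne extension} is a retract of a transfinite composite of pushouts of the horn extensions $\Lambda^k[m]\to\Delta^k[m]$ and the thinness extensions $\Delta^k[m]'\to\Delta^k[m]''$, for $0<k<m$.
\end{defn}

\subsection{Augmented directed chain complexes}

We follow \cite{Ste04}. By a \emph{complex} we mean an augmented directed chain complex with a basis. This is a chain complex $C$ of free abelian groups $C_q$, $q\ge0$, with chosen bases and an augmentation $\epsilon$. A chain $c$ is \emph{positive}, written $c\ge0$, if its coefficients are non-negative.

We absorb the augmentation into the differential: $C_{-1}$ is free on one basis element $\emptyset$, and $\partial c=\epsilon(c)\emptyset$ for $c\in C_0$. A \emph{morphism} of complexes is a chain map that fixes $\emptyset$ and preserves positive chains.

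For a chain $c$ of positive degree, write $\partial c=\partial^+c-\partial^-c$, where $\partial^{\pm}c$ are positive with disjoint supports. A complex is a \emph{strong Steiner complex} if it satisfies two conditions.
\begin{itemize}[leftmargin=*]
\item Every basis element $b$ of degree $q\ge0$ has $\epsilon((\partial^-)^qb)=\epsilon((\partial^+)^qb)=1$.
\item The preorder on the basis generated by declaring $a\preceq b$ when $a$ occurs in $\partial^-b$, or $b$ occurs in $\partial^+a$, is a partial order.
\end{itemize}
We need much less than this.

\begin{defn}
A complex is \emph{admissible} if every basis element of degree $0$ has augmentation $1$, and $0$ is the only positive cycle in each degree $q\ge0$.
\end{defn}

The following is a form of a lemma in \cite[\S2]{GOR23}, and we recall the argument.

\begin{lem}\label{steineradmissible}
Every strong Steiner complex is admissible.
\end{lem}

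\begin{proof}
Basis elements of degree $0$ have augmentation $1$, so there is no non-zero positive cycle in degree $0$. Suppose that $c\ne0$ is a positive cycle of degree $q>0$, and let $b$ be $\preceq$-maximal in its support. Since $\epsilon((\partial^+)^qb)=1$, some basis element $a$ occurs in $\partial^+b$. It must cancel in $\partial c$, so it occurs in $\partial^-b'$ for some $b'\neq b$ in the support of $c$. Then $b\preceq a\preceq b'$, against the maximality of $b$.
\end{proof}

\subsection{Nerves and joins of complexes}

For $m\ge-1$, the complex $O[m]$ has one basis element $[\ba]=[a_0,\dots,a_q]$ for each subset $\ba=\{a_0<\dots<a_q\}$ of $\{0,\dots,m\}$, with the usual alternating differential. It is a strong Steiner complex \cite[Example~3.8]{Ste04}. A bracket with a repeated vertex stands for $0$. With this convention, a monotone map $\theta\colon[n]\to[m]$ induces a morphism $[\ba]\mapsto[\theta\ba]$ from $O[n]$ to $O[m]$.

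For a complex $C$, the chain maps $O[\bullet]\to C$ form a simplicial abelian group, with $(\theta^*u)[\ba]=u[\theta\ba]$. All sums and differences of simplices are taken in this group. The morphisms $O[\bullet]\to C$ form a simplicial subset, the \emph{nerve} $NC$. An $m$-simplex $x$ of $NC$ with $m>0$ is marked if $x[0,\dots,m]=0$.

The \emph{join} of two complexes is given by
\[
(C\star C')_q=\bigoplus_{k+1+l=q}C_k\otimes C'_l,
\qquad
\partial(c\star c')=\partial c\star c'+(-1)^{k+1}c\star\partial c',
\]
where $k,l\ge-1$ and $c\star c'$ denotes the tensor product of $c\in C_k$ and $c'\in C'_l$. Its basis consists of the products of basis elements. Concatenation identifies $O[k]\star O[l]$ with $O[k+1+l]$, so there is a map
\begin{equation}\label{comparisonmap}
NC\star NC'\to N(C\star C'),\qquad(u,v)\mapsto u\star v.
\end{equation}

\begin{thm}[{\cite[\S\S2, 5]{Ste04}, \cite[Theorem~3.2]{Ste07}, \cite[Corollaire~6.22, Th\'eor\`eme~6.29]{AM20}}]\label{dictionary}
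There is an adjunction $\lambda\dashv\nu$ between $\omega$-categories and augmented directed chain complexes with the following properties.
\begin{enumerate}[leftmargin=*]
\item There are isomorphisms $\cO[m]\cong\nu O[m]$ and $\lambda\cO[m]\cong O[m]$, natural in $[m]$.
\item Strong Steiner complexes are closed under joins, and the restriction of $\nu$ to them is monoidal for the join. In particular, $\nu C\star\nu C'\cong\nu(C\star C')$, naturally in the strong Steiner complexes $C$ and $C'$.
\end{enumerate}
\end{thm}

A \emph{strong Steiner $\omega$-category} is one isomorphic to $\nu C$ for a strong Steiner complex $C$. An $m$-simplex of $\NRS\cD$ is an $\omega$-functor $\cO[m]\to\cD$, marked if it sends the top cell to an identity.

\begin{rmk}\label{translation}
By (1), the $\omega$-functors $\cO[m]\to\nu C$ correspond to the morphisms $x\colon O[m]\to C$. An $m$-cell of $\nu C$ is a table of chains, and it is an identity exactly when its entry in degree $m$ vanishes. For the image of the top cell, this entry is $x[0,\dots,m]$. Hence $\NRS\nu C\cong NC$, markings included.

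The canonical inclusion $\NRS\cD\star\NRS\cD'\hookrightarrow\NRS(\cD\star\cD')$ sends a pair of $\omega$-functors to their join. By (2), it is identified with \eqref{comparisonmap} when $\cD=\nu C$ and $\cD'=\nu C'$ for strong Steiner complexes $C$ and $C'$.
\end{rmk}

\section{Splitting of simplices in nerves of cones}

From now on $D$ is an admissible complex. In this section we split a simplex of the nerve of its cone into two summands, and attach two integers to it.

Write $\top$ for the vertex of $O[0]$, and regard $D$ and $O[0]$ as subcomplexes of $D\star O[0]$. Every chain of $D\star O[0]$ is uniquely of the form $c+c'\star\top$ with $c$ and $c'$ in $D$. The projection
\[
\pi(c+c'\star\top)=c'
\]
lowers degrees by one, commutes with $\partial$, preserves positive chains, and has kernel $D$. Note that $\pi\top=\emptyset$.

Let $Y=N(D\star O[0])$, and let $X\subseteq Y$ be the image of $ND\star\Delta[0]$ under \eqref{comparisonmap}. An $m$-simplex $z$ of $X$ comes from an integer $0\le r\le m+1$ and a morphism $g\colon O[r-1]\to D$. For $\ba\subseteq\{0,\dots,r-1\}$ and $\bb\subseteq\{r,\dots,m\}$, it is given by
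\begin{equation}\label{conical}
z[\ba,\bb]=
\begin{cases}
g[\ba]&\text{if $\bb$ is empty,}\\
g[\ba]\star\top&\text{if $\bb$ has one element,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus $z$ determines $r$ and $g$, and $z$ is marked exactly when $g$ is marked or $r<m$. So $ND\star\Delta[0]$ is isomorphic to the regular subset $X$ of $Y$.

\subsection{The rank of a simplex}

\begin{lem}\label{rank}
For every $m$-simplex $x$ of $Y$ there is a unique integer $0\le r\le m+1$, the \emph{rank} of $x$, such that
\begin{enumerate}[leftmargin=*]
\item $x[\ba]\in D$ for all $\ba\subseteq\{0,\dots,r-1\}$;
\item $x[i]=\top$ for $i\ge r$, and $x[\ba]=0$ for all $\ba\subseteq\{r,\dots,m\}$ with at least two elements.
\end{enumerate}
\end{lem}

\begin{proof}
Each $x[i]$ is a positive $0$-chain of augmentation $1$, so it is either $\top$ or a basis element of $D$. For $i<j$ we have $\pi x[j]-\pi x[i]=\partial\pi x[i,j]\ge0$, because $\pi x[i,j]$ is a positive $0$-chain. Hence the vertices sent to $\top$ form a final segment $\{r,\dots,m\}$.

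Now let $\ba$ have at least two elements, and argue by induction on its size. In case (1), the induction hypothesis gives $\partial\pi x[\ba]=\pi x\partial[\ba]=0$. So $\pi x[\ba]$ is a positive cycle of $D$, and vanishes. In case (2), it gives $\partial x[\ba]=x\partial[\ba]=0$. As before $\pi x[\ba]=0$, so $x[\ba]$ is itself a positive cycle of $D$, and vanishes.
\end{proof}

In particular, every $m$-simplex of rank $m+1$ lies in $X$.

\subsection{The conical part and the defect}

\begin{prop}\label{split}
Let $x$ be an $m$-simplex of $Y$ of rank $r\le m$. There is a unique decomposition
\[
x=\beta x+\delta x
\]
such that $\beta x$ is a simplex of $X$ of rank $r$, and $\delta x[\ba,r]\in D$ for all $\ba\subseteq\{0,\dots,r-1\}$. It has the following properties.
\begin{enumerate}[leftmargin=*]
\item We have $\delta x[\ba]=0$ if $\ba\subseteq\{r,\dots,m\}$, and $\delta x[\ba]\ge0$ if $r\in\ba$.
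\item The operations $\beta$ and $\delta$ commute with all degeneracies, and with the faces $d_i$ for $i\ne r$.
\item The simplex $x$ is degenerate at $i$ if and only if both $\beta x$ and $\delta x$ are.
\end{enumerate}
\end{prop}

We call $\beta x$ the \emph{conical part} of $x$ and $\delta x$ the \emph{defect}. By uniqueness, $x$ lies in $X$ if and only if $\delta x=0$.

\begin{proof}
By \eqref{conical}, the conditions say that $\beta x$ comes from the map $g\colon O[r-1]\to D$ with
\[
g[\ba]=\pi x[\ba,r].
\]
This proves uniqueness, and for existence we check that $g$ is a morphism. It preserves positive chains, and $g(\emptyset)=\pi\top=\emptyset$. It commutes with $\partial$ because $\partial[\ba,r]=[\partial\ba,r]\pm[\ba]$, and $\pi x[\ba]=0$ by Lemma~\ref{rank}.

(1) The first claim follows from Lemma~\ref{rank}, applied to $x$ and to $\beta x$. Now let $r\in\ba$. If $r$ is the largest element of $\ba$, then $\delta x[\ba]$ is the component of $x[\ba]$ in $D$. Otherwise $\beta x[\ba]=0$, so $\delta x[\ba]=x[\ba]$. Either way $\delta x[\ba]\ge0$.

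(2) Let $\theta\colon[n]\to[m]$ be any monotone map with $r$ in its image, and let $r'=\min\theta^{-1}(r)$. Then $\theta^*x$ and $\theta^*\beta x\in X$ both have rank $r'$, and
\[
(\theta^*\delta x)[\ba,r']=\delta x[\theta\ba,r]\in D
\quad\text{for }\ba\subseteq\{0,\dots,r'-1\}.
\]
By uniqueness, $\beta\theta^*x=\theta^*\beta x$ and $\delta\theta^*x=\theta^*\delta x$.

(3) If $x=s_ix'$, then $\beta x=s_i\beta x'$ and $\delta x=s_i\delta x'$ by (2). Conversely, if $s_id_i$ fixes both summands, it fixes their sum.
\end{proof}

\subsection{The index of a simplex}

\begin{defn}
Let $x$ be a simplex of $Y\setminus X$ of rank $r$. Its \emph{index} is the least $p\in\{0,\dots,r\}$ such that $\delta x$ is degenerate at every $i$ with $p\le i<r$.
\end{defn}

\begin{lem}\label{index}
If $x$ has index $p$, then $p\ge1$ and $\delta x$ is not degenerate at $p-1$. Moreover, $\delta x[p]=0$, and $\delta x[\ba]\ge0$ whenever $p\in\ba$.
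\end{lem}

\begin{proof}
If a chain map is degenerate at $i$, its value on $[\ba]$ does not change when the vertex $i$ is replaced by $i+1$. Doing so for $i=p,\dots,r-1$ in turn gives
\[
\delta x[\ba]=\delta x[\theta\ba],
\]
where $\theta$ sends $p,\dots,r$ to $r$ and fixes the other vertices. The last two claims now follow from Proposition~\ref{split}(1). If $p$ were $0$, the same statement would give $\delta x=0$, although $x\notin X$. So $p\ge1$, and $\delta x$ is not degenerate at $p-1$ by minimality.
\end{proof}

\section{Pairing of simplices}

In this section we pair up the non-degenerate simplices of $Y\setminus X$, and examine the horn attached to each pair. Throughout, $x$ is an $m$-simplex of $Y\setminus X$ of rank $r$ and index $p$, so that $1\le p\le r\le m$.

\begin{defn}
The simplex $x$ is \emph{suspect} if $\beta x$ is degenerate at $p-1$. Whether or not $x$ is suspect, its \emph{witness} is the chain map
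\[
wx=s_{p-1}\beta x+s_p\delta x .
\]
\end{defn}

\begin{ex}
Let $D=O[1]$, so that $D\star O[0]=O[2]$, and let $x$ be the edge with $x[0,1]=[0,1]+[1,2]$. Then $r=p=1$, the conical part is the edge $[1,2]$, and $\delta x[0,1]=[0,1]$. The witness is the marked triangle that exhibits $x$ as the composite of the edges $[0,1]$ and $[1,2]$.
\end{ex}

\subsection{Features of \texorpdfstring{$wx$}{wx}}

\begin{prop}\label{witness}
The witness has the following properties.
\begin{enumerate}[leftmargin=*,label={\normalfont(W\arabic*)}]
\item\label{W1} It is an $(m+1)$-simplex of $Y$ of rank $r+1$, and $d_pwx=x$.
\item\label{W2} Its conical part is $s_{p-1}\beta x$ and its defect is $s_p\delta x$.
\item\label{W3} It lies outside $X$, has index $p$, and is suspect.
\item\label{W4} It is non-degenerate if and only if $x$ is non-degenerate and not suspect.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{W1} The chain map $wx$ fixes $\emptyset$, and $d_pwx=\beta x+\delta x=x$. So if $p\notin\ba$, then $wx[\ba]$ is the value of $x$ on a basis element, and is positive. If $p\in\ba$, then
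\[
wx[\ba]=\beta x[s^{p-1}\ba]+\delta x[s^p\ba],
\]
where $s^j$ is the codegeneracy. The first summand is positive since $\beta x$ is a morphism, and the second is positive by Lemma~\ref{index}, since $p\in s^p\ba$. (Compare the proof of \cite[Proposition~4.8]{Ste12}.) Thus $wx\in Y$. Its vertices are those of $x$ together with $wx[p]=\beta x[p-1]\in D$, so its rank is $r+1$.

\ref{W2} The simplex $s_{p-1}\beta x$ lies in $X$ and has rank $r+1$. For $\ba\subseteq\{0,\dots,r\}$, the chain $(s_p\delta x)[\ba,r+1]=\delta x[s^p\ba,r]$ lies in $D$; it is zero if the bracket has a repeated vertex. Now apply the uniqueness in Proposition~\ref{split}.

\ref{W3} By Lemma~\ref{degrule}, the defect $s_p\delta x$ is degenerate at $p,\dots,r$ and not at $p-1$. In particular it is not zero. The conical part $s_{p-1}\beta x$ is degenerate at $p-1$.

\ref{W4} By Proposition~\ref{split}(3), the simplex $wx$ is degenerate at $i$ exactly when both $s_{p-1}\beta x$ and $s_p\delta x$ are. By Lemma~\ref{degrule}, this happens
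\begin{itemize}[leftmargin=*]
\item for $i<p-1$, exactly when $x$ is degenerate at $i$;
\item for $i=p-1$, never, since $\delta x$ is not degenerate at $p-1$;
\item for $i=p$, exactly when $\beta x$ is degenerate at $p-1$, that is, when $x$ is suspect;
\item for $i>p$, exactly when $x$ is degenerate at $i-1$.
\end{itemize}
Finally, $x$ itself is not degenerate at $p-1$, because $\delta x$ is not.
\end{proof}

\begin{prop}\label{bijection}
Every suspect simplex is the witness of exactly one simplex of $Y\setminus X$.
\end{prop}

\begin{proof}
Let $y$ be suspect, of rank $R$ and index $p$. By \ref{W1} and \ref{W3}, the only candidate is $x=d_py$.

The vertices $\beta y[R-1]\in D$ and $\beta y[R]=\top$ differ, so $\beta y$ is not degenerate at $R-1$. Hence $p<R$, so $x$ has rank $R-1$ and $\delta y$ is degenerate at $p$. Using Proposition~\ref{split}(2), we get
\[
\beta y=s_{p-1}d_p\beta y=s_{p-1}\beta x
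\quad\text{and}\quad
\delta y=s_pd_p\delta y=s_p\delta x .
\]
By Lemma~\ref{degrule}, the second equation shows that $\delta x$ is degenerate at every $i$ with $p\le i<R-1$, and not at $p-1$. So $x$ lies outside $X$ and has index $p$, and $wx=\beta y+\delta y=y$.
\end{proof}

\begin{rmk}\label{comparison}
In \cite{GOR23} the \emph{suspect index} is the least $j$ for which the interpolator $v_jx=\beta x+s_j^{r-j}d_j^{r-j}\delta x$ equals $x$. This is our index $p$, and the simplex called $w_px$ there is our $wx$. A non-degenerate simplex is called suspect there if $v_{p-1}x$ is degenerate at $p-1$, which amounts to our condition on $\beta x$. So the two pairings coincide.
\end{rmk}

\subsection{The horn of \texorpdfstring{$wx$}{wx}}

\begin{lem}\label{faces}
For $i\neq p$, the face $d_iwx$ lies in $X$, or has rank $r+1$, or has rank $r$ and index less than $p$, or is suspect.
\end{lem}

\begin{proof}
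Let $f=d_iwx$, and assume $f\notin X$. If $i>r$, the deleted vertex is $\top$, so $f$ has rank $r+1$.

If $i\le r$, then $f$ has rank $r$. By \ref{W2} and Proposition~\ref{split}(2),
\[
\beta f=d_is_{p-1}\beta x\quad\text{and}\quad\delta f=d_is_p\delta x .
\]
Recall that $s_p\delta x$ is degenerate at $p,\dots,r$. If $i<p$, then $\delta f$ is therefore degenerate at $p-1,\dots,r-1$, and $f$ has index less than $p$. If $p<i\le r$, then the faces $d_p,\dots,d_i$ of $s_p\delta x$ coincide. So $\delta f=\delta x$, and $f$ has index $p$. As $\beta f=s_{p-1}d_{i-1}\beta x$, it is suspect.
\end{proof}

\begin{lem}\label{marking}
The witness defines a marking-preserving map $\Delta^p[m+1]\to Y$. If $x$ is marked, then so are $d_{p-1}wx$ and $d_{p+1}wx$.
\end{lem}

\begin{proof}
If $\ba$ contains $p-1$, $p$ and $p+1$, then both $s^{p-1}\ba$ and $s^p\ba$ have a repeated vertex, so $wx[\ba]=0$. This is the first claim. It also reduces the equation $\partial\, wx[0,\dots,m+1]=wx\,\partial[0,\dots,m+1]$ to
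\[
(d_{p-1}wx)[0,\dots,m]+(d_{p+1}wx)[0,\dots,m]=x[0,\dots,m].
\]
Both summands on the left are positive, so they vanish if the right-hand side does.
\end{proof}

\section{Proof of the theorem}

We first prove the theorem for admissible complexes, one cone at a time, and then return to $\omega$-categories.

\begin{thm}\label{right}
For every admissible complex $D$, the inclusion $ND\star\Delta[0]\hookrightarrow N(D\star O[0])$ is a complicial inner anodyne extension.
\end{thm}

The pairs $\{x,wx\}$ are added one at a time, and Lemma~\ref{faces} tells us in which order.

\begin{proof}
Let $P$ be the set of non-degenerate simplices of $Y\setminus X$ that are not suspect. By \ref{W3}, \ref{W4} and Proposition~\ref{bijection}, the simplices $x$ and $wx$, for $x\in P$, list every non-degenerate simplex of $Y\setminus X$ exactly once.

Well-order $P$ by increasing dimension, then by decreasing rank, then by increasing index, breaking ties by any well-ordering. This is possible since only finitely many ranks and indices occur in each dimension. Let $Y_{<x}$, resp.\ $Y_{\le x}$, be the regular subset of $Y$ generated by $X$ and the witnesses $wx'$ with $x'<x$, resp.\ $x'\le x$. We show by induction on $x\in P$ that $Y_{<x}\hookrightarrow Y_{\le x}$ is a complicial inner anodyne extension, and that the only non-degenerate simplices it adds are $x$ and $wx$. The theorem follows, because $X\hookrightarrow Y$ is the transfinite composite of these inclusions.

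Let $x$ have dimension $m$, rank $r$ and index $p$. By induction, the non-degenerate simplices of $Y_{<x}\setminus X$ are exactly the $x'$ and $wx'$ with $x'<x$. So $Y_{<x}$ contains neither $x$ nor $wx$. It does contain
\begin{itemize}[leftmargin=*]
\item all simplices of dimension less than $m$, and hence all degenerate $m$-simplices;
\item all suspect $m$-simplices, since the non-degenerate ones are witnesses of elements of $P$ of dimension $m-1$;
\item all $m$-simplices of $Y\setminus X$ of rank $r+1$, or of rank $r$ and index less than $p$, since each of these is degenerate, suspect, or an element of $P$ preceding $x$.
\end{itemize}
By Lemmas~\ref{faces} and~\ref{marking}, the witness therefore restricts to a marking-preserving map $\Lambda^p[m+1]\to Y_{<x}$. This horn is inner, as $0<p<m+1$.

Let $Z$ be the pushout of $\Lambda^p[m+1]\to\Delta^p[m+1]$ along this map. It has two new non-degenerate simplices, which are sent to the non-degenerate simplices $wx$ and $d_pwx=x$ outside $Y_{<x}$. Hence $Z\to Y_{\le x}$ is an isomorphism of underlying simplicial sets. The markings agree except possibly on $x$, which is not marked in $Z$.

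If $x$ is not marked in $Y$, we are done. If it is, then by Lemma~\ref{marking} the witness defines a map $\Delta^p[m+1]'\to Z$, and $Y_{\le x}$ is the pushout of $\Delta^p[m+1]'\to\Delta^p[m+1]''$ along it.
\end{proof}

\subsection{The dual case}

\begin{thm}\label{left}
For every admissible complex $D$, the inclusion $\Delta[0]\star ND\hookrightarrow N(O[0]\star D)$ is a complicial inner anodyne extension.
\end{thm}

\begin{proof}
For a complex $C$, let $C^{\op}$ have the same basis, with the differential on $C_q$ multiplied by $(-1)^q$. This changes neither the augmentation, nor the positive chains, nor the cycles. So $D^{\op}$ is admissible.

Comparing signs shows that there are isomorphisms
\begin{align*}
O[m]&\cong O[m]^{\op},&[a_0,\dots,a_q]&\mapsto[m-a_q,\dots,m-a_0],\\
(C\star C')^{\op}&\cong C'^{\op}\star C^{\op},&c\star c'&\mapsto c'\star c.
\end{align*}
The first gives $N(C^{\op})\cong(NC)^{\op}$, where the opposite of a simplicial set with marking reverses the order of the vertices and keeps the marking. Together they identify the inclusion in the statement with the opposite of
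\[
N(D^{\op})\star\Delta[0]\hookrightarrow N(D^{\op}\star O[0]),
\]
to which Theorem~\ref{right} applies. Taking opposites exchanges the horn and thinness extensions for $k$ with those for $m-k$, so it preserves complicial inner anodyne extensions.
\end{proof}

\subsection{The statements for \texorpdfstring{$\omega$}{omega}-categories}

\begin{thm}\label{main}
For every strong Steiner $\omega$-category $\cD$, the canonical inclusions
\[
\NRS\cD\star\Delta[0]\hookrightarrow\NRS(\cD\star[0])
\quad\text{and}\quad
\Delta[0]\star\NRS\cD\hookrightarrow\NRS([0]\star\cD)
\]
are complicial inner anodyne extensions.
\end{thm}

\begin{proof}
Write $\cD\cong\nu D$ with $D$ a strong Steiner complex, and note that $[0]\cong\nu O[0]$. The complex $D$ is admissible by Lemma~\ref{steineradmissible}. By Remark~\ref{translation}, the two inclusions are those of Theorems~\ref{right} and~\ref{left}.
\end{proof}

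\begin{cor}\label{orientals}
For $n\ge0$, the canonical inclusion $\Delta[n]\hookrightarrow\NRS\cO[n]$ is a complicial inner anodyne extension.
\end{cor}

\begin{proof}
The functor $-\star\Delta[0]$ preserves pushouts and transfinite composites. For $0<k<m$ we have $\Delta^k[m]\star\Delta[0]=\Delta^k[m+1]$. So this functor turns a horn or thinness extension of dimension $m$ into a composite of two pushouts of extensions of the same kind, one of dimension $m$ and one of dimension $m+1$. It therefore preserves complicial inner anodyne extensions.

The inclusion in the statement is an isomorphism for $n=0$. For $n>0$ it factors as
\[
\Delta[n-1]\star\Delta[0]\hookrightarrow\NRS\cO[n-1]\star\Delta[0]\hookrightarrow\NRS(\cO[n-1]\star[0]),
\]
and we conclude by induction and Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{GOR23}

\bibitem[AM20]{AM20}
D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. (N.S.) \textbf{165} (2020). arXiv:1607.00668.

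\bibitem[GH26]{GH26}
D.~Gepner and H.~Heine, \emph{An oriented Street--Roberts conjecture}, arXiv:2606.29373 (2026).

\bibitem[GOR23]{GOR23}
A.~Gagna, V.~Ozornova and M.~Rovelli, \emph{Nerves and cones of free loop-free $\omega$-categories}, Tunis. J. Math. \textbf{5} (2023), no.~2. Section numbers refer to arXiv:2103.01066.

\bibitem[Lou24]{Lou24}
F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425 (2024).

\bibitem[Mae23]{Mae23}
Y.~Maehara, \emph{Orientals as free weak $\omega$-categories}, J. Pure Appl. Algebra \textbf{227} (2023). arXiv:2102.09736.

\bibitem[Mos20]{Mos20}
S.~Moss, \emph{Another approach to the Kan--Quillen model structure}, J. Homotopy Relat. Struct. \textbf{15} (2020). arXiv:1506.04887.

\bibitem[Ste04]{Ste04}
R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. \textbf{6} (2004), no.~1, 175--200.

\bibitem[Ste07]{Ste07}
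R.~Steiner, \emph{Orientals}, Categories in algebra, geometry and mathematical physics, Contemp. Math., vol.~431, Amer. Math. Soc., 2007, 427--439.

\bibitem[Ste12]{Ste12}
R.~Steiner, \emph{The algebraic structure of the universal complicial sets}, J. Pure Appl. Algebra \textbf{216} (2012). arXiv:1009.3384.

\bibitem[Str87]{Str87}
R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

\bibitem[Ver08]{Ver08}
D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. \textbf{219} (2008), 1081--1149.

\end{thebibliography}

\end{document}
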